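# Fierz-Complete Fermionic Fixed-Point Structure of QED with a Pauli Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine whether the Pauli-coupling fixed point proposed as an ultraviolet completion of quantum electrodynamics (QED) supports an infrared-attractive four-fermion sector. Such an attractor has been found for $N_{\rm f}>1$ flavors in the two chirally invariant channels, under the assumption that all other channels are irrelevant. We derive the flow of all five pointlike channels allowed by the symmetries and show that this assumption fails. Every real fixed point has a relevant four-fermion direction, for every $N_{\rm f}\ge1$ and all regulators in a class containing the standard ones, and we bound its exponent from below. The count is sharp: with the linear regulator, a fixed point with exactly one such direction exists for each $N_{\rm f}$. We also construct ultraviolet-complete trajectories along which the fermions stay massless. Their four-fermion couplings need no fine-tuning, but they are no longer predicted.

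## I. Introduction

Perturbative QED ends in a Landau pole [1]. Lattice and functional studies indicate that a strong minimal coupling offers no way out, because it breaks chiral symmetry and makes the electron heavy [2,3]. In the renormalization group (RG) description, the infrared (IR) attractive fixed point of the four-fermion couplings is annihilated, and these couplings diverge.

The Pauli term $\bar\psi\sigma_{\mu\nu}F_{\mu\nu}\psi$ suggests a different ultraviolet (UV) completion [4,5]. Gies and Ziebell found a fixed point $\mathcal C$ with finite Pauli coupling and vanishing charge and mass [5]. In their truncation it exists for every flavor number [6].

Gies and Tam then included the two chirally invariant four-fermion channels [7]. For $N_{\rm f}>1$ they found a fully IR-attractive fixed point, which would keep the fermions light without a new parameter. The case $N_{\rm f}=1$ remained inconclusive. Since the Pauli term breaks chiral symmetry, it also generates other channels. They left open whether an attractor survives once these are included.

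More recently, Nagao and Suzuki studied the Pauli term in a gauge-invariant RG scheme [8] and derived unitarity constraints on Abelian fixed points [9]. These works call the relevance of the gauge coupling into question. The ansatz of Ref. [8] has no four-fermion terms, and their study of such terms [10] is restricted to the chirally invariant theory. The question of Ref. [7] concerns the subspace of vanishing charge and is independent of these issues.

Here we answer it in the negative, using the complete pointlike basis. We obtain three results.

1. At $\mathcal C$, every real four-fermion fixed point has a relevant direction, for all $N_{\rm f}\geq1$.
2. With the linear regulator, the smallest number of relevant four-fermion directions is exactly one, for all $N_{\rm f}\geq1$.
3. There are trajectories from $\mathcal C$ to the Gaussian fixed point on which all couplings stay finite and the fermions stay massless.

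All three are derived analytically within the truncation.

Section II defines the model, and Sect. III derives its flow. In Sect. IV we exclude an attractor (IV B), construct fixed points (IV C and IV D), and connect the UV to the long-range regime (IV E).

## II. Fierz-Complete Model with Pauli Term

We consider $N\equiv N_{\rm f}$ four-component Dirac fermions in four Euclidean dimensions. Fixed point $\mathcal C$ lies in the invariant subspace of vanishing charge $e$ and mass $m$. There we use

$$
\Gamma_k=\int d^4x\Big\{\bar\psi^i\big(iZ_\psi\gamma_\mu\partial_\mu+i\bar\kappa\,\sigma_{\mu\nu}F_{\mu\nu}\big)\psi^i+\frac{Z_A}{4}F_{\mu\nu}F_{\mu\nu}+\frac12\sum_C\bar\lambda_C\,\mathcal O_C\Big\},
\tag{1}
$$

supplemented by Landau gauge fixing. The $\gamma_\mu$ are Hermitian, and $\sigma_{\mu\nu}=\frac i2[\gamma_\mu,\gamma_\nu]$. The four-fermion operators are

$$
\mathcal O_C=\sum_{\Gamma\in C}J_\Gamma^2,\qquad J_\Gamma=\bar\psi^i\Gamma\psi^i ,
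\tag{2}
$$

where $C$ runs over the five classes

$$
S=\{1\},\quad P=\{\gamma_5\},\quad V=\{\gamma_\mu\},\quad A=\{i\gamma_\mu\gamma_5\},\quad T=\{\sigma_{\mu\nu}\}_{\mu<\nu}.
$$

All sixteen matrices are Hermitian and square to one. We write $\lambda_\Gamma=\lambda_C$ for $\Gamma\in C$.

A Fierz transformation turns any U($N$)-invariant quartic term into products of flavor singlets. Rotation invariance and parity then leave the operators (2), so the basis is complete. For $N\ge2$ they are independent. For $N=1$ they obey

$$
2(\mathcal O_S-\mathcal O_P)+\mathcal O_V+\mathcal O_A=0,\qquad 3(\mathcal O_S+\mathcal O_P)+\mathcal O_T=0 .
\tag{3}
$$

The truncation of Ref. [7] keeps only $\lambda_V=\lambda_++\lambda_-$ and $\lambda_A=\lambda_+-\lambda_-$.

At $e=m=0$, the kinetic and Pauli terms have more symmetry than U($N$). Written in terms of $2N$ left-handed Weyl fields, the Pauli bilinear is antisymmetric in flavor and hence invariant under USp($2N$). For $N=1$ this is Voloshin's SU(2) [11]. The operators $\mathcal O_A$ and $\mathcal O_T$ are singlets of this group. The Pauli term thus singles out the axial and tensor channels.

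We use the dimensionless couplings

$$
\lambda_C=\frac{k^2\bar\lambda_C}{Z_\psi^2},\qquad \kappa=\frac{k\bar\kappa}{Z_\psi\sqrt{Z_A}},
$$

and $\eta_{\psi,A}=-\partial_t\ln Z_{\psi,A}$ with $t=\ln k$. Their flow follows from the Wetterich equation [12],

$$
\partial_t\Gamma_k=\tfrac12\,\tilde\partial_t\,{\rm STr}\ln\big(\Gamma_k^{(2)}+R_k\big),
\tag{4}
$$

where $\tilde\partial_t$ acts only on the regulator.

The fermion and photon regulators have shape functions $r_F(y),r_B(y)\ge0$, with $y=p^2/k^2$. We assume that they are nontrivial and decay integrably, and faster than $1/y$, at large $y$. We also require

$$
f_F\le f_B,\qquad\text{where}\quad f_F=(1+r_F)^{-2},\quad f_B=(1+r_B)^{-1}.
\tag{5}
$$

This includes the standard choice $f_F=f_B$, for any shape. The linear regulator [13] used in Refs. [5,6] is $f_F=f_B=\min(y,1)$.

## III. Flow Equations

### A. Four-fermion sector

We evaluate Eq. (4) on a constant fermion background $\psi$ with fluctuation $\xi$, using renormalized fields and $k=1$. The photon couples to the conserved current $-2i\kappa\,\partial_\mu(\bar\psi\sigma_{\mu\nu}\xi+\bar\xi\sigma_{\mu\nu}\psi)$.

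Choose the loop momentum $p$ along the 4-axis and integrate out the photon. This adds $\frac g2\sum_{j=1}^3(\bar\psi\sigma_{j4}\xi+\bar\xi\sigma_{j4}\psi)^2$ to the action, with $g=4\kappa^2f_B$. The background-dependent part of the quadratic action becomes

$$
\sum_\Gamma\Big[\lambda_\Gamma J_\Gamma\,\bar\xi\Gamma\xi+\tfrac12\tilde\lambda_\Gamma\big(\bar\psi\Gamma\xi+\bar\xi\Gamma\psi\big)^2\Big].
\tag{6}
$$

Here $\tilde\lambda_\Gamma=\lambda_E\equiv\lambda_T+g$ for the three matrices $\sigma_{j4}$, and $\tilde\lambda_\Gamma=\lambda_\Gamma$ otherwise.

At second order in Eq. (6), the one-loop term is $\frac12\int_p(f_F/p^2)\,W$, with

$$
\begin{aligned}
W=\sum_{\Gamma,\Gamma'}\Big\{&N\lambda_\Gamma\lambda_{\Gamma'}J_\Gamma J_{\Gamma'}\,{\rm tr}(\gamma_4\Gamma\gamma_4\Gamma')
-2\lambda_\Gamma\tilde\lambda_{\Gamma'}J_\Gamma\,\bar\psi\Gamma'\gamma_4\Gamma\gamma_4\Gamma'\psi\\
&+\tilde\lambda_\Gamma\tilde\lambda_{\Gamma'}(\bar\psi\Gamma\gamma_4\Gamma'\psi)\,\bar\psi\big(\Gamma\gamma_4\Gamma'-\Gamma'\gamma_4\Gamma\big)\psi\Big\}.
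\end{aligned}
\tag{7}
$$

The three terms are the closed flavor loop, the vertex correction, and the sum of the two ladders. Only flavor singlets appear, so no further Fierz rearrangement is needed.

Define signs by $\Gamma\Gamma'=\epsilon(\Gamma,\Gamma')\,\Gamma'\Gamma$. A ladder term vanishes if $\Gamma\gamma_4\Gamma'$ is Hermitian. Otherwise it gives $-2$ times the square of a bilinear. Therefore $W=-\sum_\Gamma w_\Gamma J_\Gamma^2$, with

$$
w_\Gamma=\epsilon(\Gamma,\gamma_4)\,\lambda_\Gamma\Big[2\sum_{\Gamma'}\epsilon(\Gamma,\Gamma')\tilde\lambda_{\Gamma'}-4N\lambda_\Gamma\Big]+4\Pi_\Gamma .
\tag{8}
$$

The quantity $\Pi_\Gamma$ is the sum of $\tilde\lambda_{\Gamma'}\tilde\lambda_{\Gamma''}$ over unordered pairs with $\Gamma'\Gamma''\propto\gamma_4\Gamma$ and $\epsilon(\Gamma',\gamma_4\Gamma)=-\epsilon(\Gamma,\gamma_4)$. Table I lists all ingredients.

**Table I.** Dirac sums in Eq. (8), with $j,l\in\{1,2,3\}$.

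| $\Gamma$ | $\epsilon(\Gamma,\gamma_4)$ | $\sum_{\Gamma'}\epsilon(\Gamma,\Gamma')\tilde\lambda_{\Gamma'}$ | $\Pi_\Gamma$ |
|---|---|---|---|
| $1$ | $+$ | $\lambda_S+\lambda_P+4\lambda_V+4\lambda_A+6\lambda_T+3g$ | $3\lambda_V\lambda_E+\lambda_A\lambda_P$ |
| $\gamma_5$ | $-$ | $\lambda_S+\lambda_P-4\lambda_V-4\lambda_A+6\lambda_T+3g$ | $3\lambda_V\lambda_T+\lambda_A\lambda_S$ |
| $\gamma_4$ | $+$ | $\lambda_S-\lambda_P-2\lambda_V+2\lambda_A-3g$ | $0$ |
| $\gamma_j$ | $-$ | $\lambda_S-\lambda_P-2\lambda_V+2\lambda_A+g$ | $\lambda_S\lambda_E+\lambda_P\lambda_T+2\lambda_V\lambda_A$ |
| $i\gamma_4\gamma_5$ | $-$ | $\lambda_S-\lambda_P+2\lambda_V-2\lambda_A-3g$ | $\lambda_S\lambda_P+3\lambda_E\lambda_T$ |
| $i\gamma_j\gamma_5$ | $+$ | $\lambda_S-\lambda_P+2\lambda_V-2\lambda_A+g$ | $\lambda_V^2+\lambda_A^2+\lambda_T^2+\lambda_E^2$ |
| $\sigma_{j4}$ | $-$ | $\lambda_S+\lambda_P-2\lambda_T-g$ | $\lambda_S\lambda_V+\lambda_A(\lambda_T+2\lambda_E)$ |
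| $\sigma_{jl}$ | $+$ | $\lambda_S+\lambda_P-2\lambda_T-g$ | $\lambda_P\lambda_V+\lambda_A(2\lambda_T+\lambda_E)$ |

Averaging over the direction of $p$ replaces $w_\Gamma$ by its mean over the class of $\Gamma$. The radial integrals define threshold functions $l_n$ through

$$
\tilde\partial_t\int_p\frac{f_Ff_B^n}{p^2}=-\frac{k^2\,l_n}{8\pi^2}.
\tag{9}
$$

We arrive at

$$
\partial_t\lambda_C=(2+2\eta_\psi)\lambda_C+\frac1{8\pi^2}\Big[l_0\,Q_C(\lambda)+2\kappa^2l_1\,L_C(\lambda)+48\kappa^4l_2\,\delta_{CA}\Big],
\tag{10}
$$

with quadratic terms

$$
\begin{aligned}
Q_S&=-4N\lambda_S^2+2\lambda_S(\lambda_S+\lambda_P+4\lambda_V+4\lambda_A+6\lambda_T)+12\lambda_V\lambda_T+4\lambda_A\lambda_P,\\
Q_P&=4N\lambda_P^2-2\lambda_P(\lambda_S+\lambda_P-4\lambda_V-4\lambda_A+6\lambda_T)+12\lambda_V\lambda_T+4\lambda_A\lambda_S,\\
Q_V&=(2N+2)\lambda_V^2-\lambda_V(\lambda_S-\lambda_P-4\lambda_A)+3\lambda_T(\lambda_S+\lambda_P),\\
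Q_A&=(1-2N)\lambda_A^2+\lambda_A(\lambda_S-\lambda_P+2\lambda_V)+3\lambda_V^2+\lambda_S\lambda_P+9\lambda_T^2,\\
Q_T&=2\lambda_V(\lambda_S+\lambda_P)+12\lambda_A\lambda_T,
\end{aligned}
\tag{11}
$$

and linear terms

$$
\begin{gathered}
L_S=12\lambda_S+24\lambda_V,\qquad L_P=-12\lambda_P,\qquad L_V=6\lambda_S-6\lambda_V,\\
L_A=6\lambda_A+18\lambda_T,\qquad L_T=12\lambda_A .
\end{gathered}
\tag{12}
$$

For $\lambda_S=\lambda_P=\lambda_T=0$, the $V$ and $A$ components reproduce Eqs. (5) and (6) of Ref. [7] at $e=0$. Their threshold functions are $l_4^{(\rm F)}=l_0$, $l_4^{(1,\rm B,F)}=l_1$ and $l_4^{(2,\rm B^2,F)}=l_2$.

The $(V,A)$ plane is not invariant, since $L_S$ and $L_T$ drive the flow out of it. The $(A,T)$ plane is invariant, as USp($2N$) suggests.

### B. Pauli coupling and mass

Without four-fermion terms, $e=m=0$ implies $\eta_A=0$ and [5,6]

$$
\partial_t\kappa=(1+\eta_\psi)\kappa .
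\tag{13}
$$

The five channels leave this equation unchanged. Their tadpole is momentum independent and does not contribute to $\eta_\psi$. Their correction to the Pauli vertex contains $\gamma_\rho\sigma_{\mu\nu}\gamma_\rho$, which vanishes in four dimensions. Hence $\eta_\psi=-1$ at $\mathcal C$. For the linear regulator [6],

$$
\eta_\psi=-\frac{3\kappa^2}{5\pi^2}\Big(1-\frac{3\kappa^2}{40\pi^2}\Big)^{-1},\qquad \kappa_*^2=\frac{40\pi^2}{27}.
\tag{14}
$$

A small mass enters Eq. (6) through $\lambda_SJ_1\to\lambda_SJ_1-im$ in the first term. To linear order in $m$, Eq. (7) then gives

$$
\partial_tm=-(1-\eta_\psi)m+\frac m{8\pi^2}\Big[l_0\Big(\sum_\Gamma\lambda_\Gamma-4N\lambda_S\Big)+12\kappa^2l_1\Big].
\tag{15}
$$

The $\kappa^2$ term agrees with Eq. (8) of Ref. [5].

### C. Threshold functions

We insert $\tilde\partial_tr_F=-2yr_F'-\eta_\psi r_F$ and $\tilde\partial_tr_B=-2yr_B'$ into Eq. (9) and integrate by parts:

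$$
l_n=\int_0^\infty dy\,\Big[1-f_Ff_B^n-\eta_\psi f_F\big(1-\sqrt{f_F}\big)f_B^n\Big].
\tag{16}
$$

The fixed-point structure will depend on a single combination of these functions. For $\eta_\psi\le0$ and every regulator obeying Eq. (5), it is positive:

$$
c\equiv12\,\frac{l_0l_2}{l_1^2}-9>0 .
\tag{17}
$$

To prove this, we show that the symmetric $2\times2$ matrix with diagonal entries $l_0,l_2$ and off-diagonal entry $\frac{\sqrt3}2l_1$ is positive definite. It suffices to examine the integrand.

The $\eta_\psi$ term contributes a positive semidefinite matrix, because $f_B^2\ge\frac34f_B^2$. The remaining term has nonnegative diagonal entries and determinant

$$
(1-f_F)(1-f_Ff_B^2)-\tfrac34(1-f_Ff_B)^2=\tfrac14(1-f_Ff_B)^2-f_F(1-f_B)^2 .
$$

This is nonnegative where $f_B=1$. It is positive where $f_B<1$, since $f_F\le f_B$ gives

$$
2\sqrt{f_F}\,(1-f_B)<(1+f_B)(1-f_B)\le1-f_Ff_B .
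$$

Equation (17) follows.

For the linear regulator at $\mathcal C$,

$$
(l_0,l_1,l_2)=\Big(\frac35,\frac57,\frac79\Big),\qquad c=\frac{247}{125},\qquad h\equiv\frac{\kappa^2l_1}{4\pi^2}=\frac{50}{189}.
\tag{18}
$$

## IV. Fixed Point Analysis

### A. Rescaled flow

We introduce coordinates $x=(s,v,a,u,\tau)$ by

$$
(s,\,v,\,a,\,u,\,\tau-1)=\frac{l_0}{2\kappa^2l_1}\,\big(\lambda_S-\lambda_P,\ \lambda_V,\ \lambda_A,\ \lambda_S+\lambda_P,\ \lambda_T\big).
\tag{19}
$$

At $\mathcal C$ the scaling term vanishes, and Eq. (10) becomes $\partial_tx=h\,\beta(x)$, with

$$
\begin{aligned}
\beta_s&=-2Ns^2+8sv+4sa+24v-(2N-2)u^2+12u\tau,\\
\beta_v&=(2N+2)v^2-sv+4va-6v+3s+3u\tau,\\
\beta_a&=(1-2N)a^2+as+2av+3v^2+\tfrac14(u^2-s^2)+9\tau^2+6a+c,\\
\beta_u&=\big[8v+12a-(4N-2)s\big]u+12(s+2v)\tau,\\
\beta_\tau&=2vu+12a\tau .
\end{aligned}
\tag{20}
$$

The value of $\kappa_*$ enters only through the factor $h>0$. Since the flow of $\kappa$ does not depend on $x$, the four-fermion critical exponents are

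$$
\theta=-h\,{\rm eig}\,B,\qquad B=\partial\beta/\partial x .
$$

Positive exponents mark relevant directions. The mass exponent follows from Eq. (15):

$$
\theta_m=2-h\big[(1-2N)u+6\tau-2Ns+4(v+a)\big].
\tag{21}
$$

The plane studied in Ref. [7] is $s=u=0$, $\tau=1$. It contains no fixed point of the complete system. Indeed, $\beta_s=\beta_\tau=0$ forces $v=a=0$ there, and then $\beta_a=9+c>0$. The remaining question is whether an attractor exists anywhere else.

### B. Absence of an infrared attractor

**Result 1.** *Let $N\ge1$ and $c>0$, and set $R=\sqrt{9+(2N-1)c}$. At every real zero of Eq. (20), the largest four-fermion exponent satisfies*

$$
\theta_{\max}\ \ge\ h\,\min\Big\{\frac{12(R-3)}{2N-1},\ 2R\Big\}\ >\ 0 .
\tag{22}
$$

*By Eq. (17), this applies at $\mathcal C$ for every regulator obeying Eq. (5).*

We adapt two devices from scalar field theory: a potential for the one-loop flow [14,15], and the projection of the fixed-point equation onto a symmetry singlet [16].

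Define

$$
\begin{aligned}
b&=a-\frac{s+2v}{4N+2},\\
D_1&=(s-4v)^2+2(N-1)(s^2+8v^2),\\
D_2&=(u-6\tau)^2+2(N-1)(u^2+12\tau^2),
\end{aligned}
\tag{23}
$$

and the constant matrix

$$
G=\begin{pmatrix}2N&-4&-4\\-4&16N+8&-8\\-4&-8&16N+8\end{pmatrix}\oplus\begin{pmatrix}2N-1&-6\\-6&24N+12\end{pmatrix}.
\tag{24}
$$

Its quadratic form is

$$
x^TGx=8(2N+1)b^2+\frac{2(N+1)}{2N+1}D_1+D_2 .
$$

Thus $G$ is positive definite for $N\ge2$. For $N=1$ its kernel consists exactly of the Fierz identities (3).

Multiplying out Eqs. (20) and (24) gives $G\beta=\nabla U$, where

$$
\begin{aligned}
U={}&\tfrac13(1-4N^2)(s^3+8a^3)+\tfrac83(4N^2+6N-1)v^3+(8N+2)(s^2v+4v^2a)\\
&-(8N+20)sv^2+(4N-2)(s^2a+2sa^2+4va^2)-24sva\\
&+u^2\big[(8N-10)v+6(2N-1)a-(2N-1)^2s\big]\\
&+12u\tau\big[(2N-1)(s+2v)-6a\big]+72(2N+1)\,b\,\tau^2\\
&+24(2N+1)(sv+a^2)-6s^2-24(2N+3)v^2-24a(s+2v)+8(2N+1)\,c\,b .
\end{aligned}
\tag{25}
$$

For $N=1$, this identity shows that $U$ is constant along the kernel of $G$. The flow therefore descends to the three physical couplings, on which $G$ is positive definite.

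For every $N$, the matrix $GB$ is the Hessian of $U$, so $B$ is self-adjoint with respect to $G$. Its eigenvalues are real, and the smallest one is bounded above by any Rayleigh quotient.

The key step is to complete the squares in $\beta_b=\beta_a-(\beta_s+2\beta_v)/(4N+2)$. From Eq. (20),

$$
\beta_b=c+6b-(2N-1)b^2+\frac{N+1}{2(2N+1)^2}\,D_1+\frac{3}{4(2N+1)}\,D_2 .
\tag{26}
$$

Both $D_1$ and $D_2$ are nonnegative. Any fixed point must therefore obey $(2N-1)b^2-6b-c\ge0$, which means

$$
b\le a_-<0\quad\text{or}\quad b\ge a_+,\qquad a_\pm=\frac{3\pm R}{2N-1}.
\tag{27}
$$

The Rayleigh quotients of $B$ in the tensor and axial directions depend on $b$ alone. Using $\partial_aU=8(2N+1)\beta_b$, they are

$$
\frac{\partial_\tau^2U}{G_{\tau\tau}}=12\,b,\qquad \frac{\partial_a^2U}{G_{aa}}=6-2(2N-1)\,b .
\tag{28}
$$

If $b\le a_-$, the first is at most $12a_-$. If $b\ge a_+$, the second is at most $-2R$. This proves Eq. (22).

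The mechanism can be read off from these equations. Photon exchange sources the axial channel, and the nonnegative terms in Eq. (26) show that the other channels can only add to this source. Balancing it with a stable axial direction requires $b<0$. A negative $b$ destabilizes the tensor direction, which a chirally invariant truncation omits.

For the linear regulator, Eq. (22) gives $\theta_{\max}\ge0.99,\ 0.91,\ 0.85$ for $N=1,2,3$. At large $N$ the bound behaves as $3.2/\sqrt N$.

The conclusion also holds for $\eta_\psi<-1$, as long as $c>0$. The scaling term then adds $\delta b$ to Eq. (26) and $\delta$ to both quotients (28), where $\delta=(2+2\eta_\psi)/h<0$. The two roots for $b$ still have opposite signs. At or below the negative root, the tensor quotient is negative. At or above the positive root, the axial quotient is negative.

### C. Symmetric fixed points and the case of one flavor

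In the USp($2N$)-invariant plane $s=v=u=0$, the flow reduces to

$$
\beta_a=c+6a-(2N-1)a^2+9\tau^2,\qquad \beta_\tau=12a\tau .
\tag{29}
$$

Since $c>0$, there are exactly two real fixed points $\mathcal F_\pm$, located at $\tau=0$, $a=a_\pm$. The five eigenvalues of $B$ at these points are

$$
\mp2R,\qquad 12a_\pm\ \text{(twice)},\qquad 4a_\pm+6,\qquad 4a_\pm-12 .
\tag{30}
$$

The last two come from the $(s,v)$ block. For $N=1$, the eigenvalue $4a_\pm+6$ and one copy of $12a_\pm$ belong to the Fierz identities and drop out.

For $N=1$ these two points are the complete list. Using Eq. (3) to set $u=0$ and $s=-2v$, we find

$$
\beta_v=4v(2v+a-3),\qquad \beta_a=c+6a-a^2+4v^2+9\tau^2,\qquad \beta_\tau=12a\tau .
\tag{31}
$$

A fixed point with $\tau\ne0$ would need $a=0$, which gives $\beta_a>0$. A fixed point with $v\ne0$ would need $2v=3-a$, which gives $\beta_a\ge c+9>0$. Only $\mathcal F_\pm$ remain.

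At $\mathcal F_+$ the three eigenvalues are $-2R$, $4R$ and $12(3+R)$. It therefore has exactly one relevant four-fermion direction. Table II evaluates the exponents for one and two flavors.

**Table II.** Exponents from Eqs. (21) and (30) for the linear regulator.

| $N$ | Fixed point | Four-fermion exponents | $\theta_m$ |
|---|---|---|---|
| 1 | $\mathcal F_-$ | $3.51,\ 0.99,\ -1.75$ | $2.33$ |
| 1 | $\mathcal F_+$ | $1.75,\ -3.51,\ -20.0$ | $-4.68$ |
| 2 | $\mathcal F_-$ | $3.48,\ 0.91,\ 0.91,\ -1.28,\ -2.04$ | $2.30$ |
| 2 | $\mathcal F_+$ | $2.04,\ 0.75,\ -4.01,\ -7.26,\ -7.26$ | $-0.42$ |

### D. A single relevant direction for several flavors

**Result 2.** *For $0<c\le3$, which includes the linear regulator, and every $N\ge1$, there is a real fixed point with one relevant four-fermion direction and all others irrelevant.*

The case $N=1$ was settled above. For $N\ge2$ we look for a fixed point $\mathcal F_0$ with $u=\tau=0$, so that $\beta_u=\beta_\tau=0$.

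*Existence.* Write $\sigma=-s=rv$ and $\alpha=-a$. For $r,v>0$, the remaining equations are

$$
(2Nr+8)\,v=4\alpha+24/r,
\tag{32}
$$

$$
(2N+2+r)\,v=4\alpha+6+3r,
\tag{33}
$$

$$
(2N-1)\alpha^2+(2v-\sigma+6)\alpha=3v^2-\tfrac14\sigma^2+c .
\tag{34}
$$

The first two determine $\alpha(r)$ and

$$
v(r)=\frac{3(2-r)(r+4)}{r\,[(2N-1)(r-1)+5]},\qquad r_0<r\le2,\qquad r_0=\max\Big\{0,\frac{2N-6}{2N-1}\Big\}.
\tag{35}
$$

As $r\downarrow r_0$, $v$ diverges and $\alpha/v$ tends to a limit of at least $3/2$. The left side of Eq. (34) then exceeds the right side.

At $r=2$ we have $\alpha=-3$, so $\alpha(r)$ has a first zero in $(r_0,2)$. At that zero the left side of Eq. (34) vanishes, while the right side is positive because $\sigma<2v$. Hence there is a solution with $\alpha>0$, $v>0$ and $0<r<2$.

*Bounds.* Equation (34) implies $3\alpha^2+6\alpha<3v^2+3$, so $\alpha\le\max\{v,\frac12\}$. If $v<\frac12$, then $\sigma<1$. Otherwise $\alpha\le v$, and Eqs. (33) and (32) give $v\le3$ and $\sigma(1+r)\le6$. The latter yields $\sigma\le3$ for $r\ge1$, while $\sigma\le v$ for $r\le1$. In all cases,

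$$
\sigma\le3,\qquad v\le3,\qquad \alpha\le3 .
\tag{36}
$$

*Three irrelevant directions.* At $u=\tau=0$, the matrix $B$ splits into two blocks. Using the fixed-point equations, its $(\sigma,v,\alpha)$ block is

$$
\begin{pmatrix}
2N\sigma+24v/\sigma&8\sigma-24&-4\sigma\\
v-3&(2N+2)v+3\sigma/v&-4v\\
\sigma/2-\alpha&2\alpha-6v&d
\end{pmatrix},
\tag{37}
$$

where $d=(4N-2)\alpha+2v-\sigma+6>6\alpha+6$.

Multiply the columns by the positive weights $(\sigma,\,v,\,\alpha+\frac32)$. In each row, subtract the moduli of the off-diagonal entries from the diagonal entry. By Eqs. (32), (33) and (36), the first two rows leave $24v-6\sigma>0$ and $3\sigma>0$.

In the third row, suppose first that $\alpha\le3v$. Equation (34) shows that the remainder is

$$
\tfrac32d-6\alpha+2c+\sigma\big(\alpha-\tfrac\sigma2\big)-\sigma\big|\alpha-\tfrac\sigma2\big|\ >\ 9-\sigma^2\ \ge\ 0 .
$$

If instead $\alpha>3v$, the off-diagonal moduli sum to less than $4\alpha v<\frac43\alpha^2<\alpha d$. The remainder is again positive. By Gershgorin's theorem, all three eigenvalues of the block (37) are positive.

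*One relevant direction.* The $(u,\tau)$ block is

$$
\begin{pmatrix}z&12(2v-\sigma)\\2v&-12\alpha\end{pmatrix},\qquad
z=(4N-2)\sigma+8v-12\alpha=(2N-2)\sigma+\frac{24}r-8\alpha .
\tag{38}
$$

The second form of $z$ is positive if $\alpha\le\frac12$ or $r\le\frac23$. In the remaining case $\alpha\le v$, and the first form is at least $(6r-4)v>0$. The determinant of the block is therefore negative, so it has one positive and one negative eigenvalue. This proves Result 2.

The mass behaves differently at $\mathcal F_0$ than in the truncation of Ref. [5]. By Eq. (32), the bracket in Eq. (21) equals $24/r-4v=(24-4\sigma)/r$. For $r\le\frac32$ this is at least $8$, by Eq. (36). For $r>\frac32$, Eq. (35) gives $v<1$, and the same bound follows. With the linear regulator,

$$
\theta_m(\mathcal F_0)\le2-8h=-\frac{22}{189}<0 .
\tag{39}
$$

The mass is likewise irrelevant at $\mathcal F_+$ for $N=1$. These minimal fixed points thus trade the freely adjustable mass for a four-fermion parameter. At any fixed point where the mass stays relevant, Result 1 increases the number of parameters.

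### E. Trajectories with massless fermions

A relevant four-fermion direction need not cause a divergence, because $\kappa$ decreases toward the IR. Let $\kappa(t)$ solve Eqs. (13) and (14) with $0<\kappa<\kappa_*$. It interpolates between $0$ at $t\to-\infty$ and $\kappa_*$ at $t\to\infty$.

For $X_C=\lambda_C/(2\kappa^2)$, the scaling term cancels along the whole trajectory:

$$
\partial_tX_C=\frac{\kappa^2}{4\pi^2}\Big[l_0Q_C(X)+l_1L_C(X)+12\,l_2\,\delta_{CA}\Big].
\tag{40}
$$

In the leading-order approximation of Ref. [5], $\eta_\psi$ is dropped inside the $l_n$. Equation (40) is then Eq. (20) with $c=9/8$, up to a change of the time variable. Each of its fixed points gives an exact trajectory $\lambda_C\propto\kappa^2(t)$ from $\mathcal C$ to the Gaussian fixed point. For $\mathcal F_-$, a connection also exists without this approximation.

**Result 3.** *For the linear regulator and every $N\ge1$, Eqs. (10), (13) and (14) have a solution that approaches $(\kappa_*,\mathcal F_-)$ as $t\to\infty$ and the Gaussian fixed point as $t\to-\infty$.*

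Set $w=l_1/l_0$. For $-1\le\eta_\psi\le0$, Eq. (16) gives $\frac{25}{21}\le w\le\frac43$, and $c$ is bounded away from zero by Eq. (17). In the $(A,T)$ plane, Eq. (40) reads

$$
\begin{aligned}
\partial_tX_A&=\frac{\kappa^2l_0}{4\pi^2}\Big[cw^2+6wX_A-(2N-1)X_A^2+9(X_T+w)^2\Big],\\
\partial_tX_T&=\frac{\kappa^2l_0}{4\pi^2}\;12X_A(X_T+w).
\end{aligned}
\tag{41}
$$

Consider the rectangle

$$
K=\{-M\le X_A\le-\varepsilon,\ -\tfrac32\le X_T\le-1\}.
$$

For large $M$ and small $\varepsilon$, the square bracket in Eq. (41) is negative at $X_A=-M$ and positive at $X_A=-\varepsilon$, at all times. The flow toward the IR therefore enters $K$ through both $X_A$ edges. Since $X_A<0$ and $1<w<\frac32$, it leaves transversally through both $X_T$ edges.

We now use a shooting argument of Ważewski type [17]. Start on the edge $X_A=-\varepsilon$ at a time $t_0$. The initial points that leave through the two $X_T$ edges form disjoint open sets, each containing one endpoint. They cannot cover this connected segment, so some solution stays in $K$ for all $t\le t_0$.

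Let $t_0\to\infty$ along a sequence for which $X(0)$ converges. The limit is a solution that lies in $K$ for all $t$. As $t\to-\infty$, its couplings $\lambda_C=2\kappa^2X_C$ vanish.

As $t\to\infty$, the coefficients in Eq. (41) converge. The second equation is linear in $X_T+w(\infty)$, with a damping rate bounded away from zero and a source that tends to zero. Hence $X_T\to-w(\infty)$, which means $\tau\to0$.

The limiting bracket in the first equation has one zero in $[-M,-\varepsilon]$, at $X_A=w(\infty)\,a_-$. It is negative below this zero and positive above it. A fixed deviation from the zero at sufficiently late times would therefore drive the solution out of $K$. Thus $X_A$ converges to it, which proves Result 3.

Within $e=m=0$, the Gaussian fixed point is IR attractive in all directions, so its basin is open. All trajectories that emanate from $(\kappa_*,\mathcal F_-)$ in this subspace, sufficiently close to the one just constructed, also end there. The relevant four-fermion couplings can thus be chosen from an open range.

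Different choices are distinguishable at long distances. Equation (40), written with $\kappa^2$ as the independent variable, is regular at $\kappa=0$. Distinct trajectories therefore have distinct IR limits of the ratios $\lambda_C/\kappa^2$.

## V. Conclusion

We have determined whether the Pauli fixed point $\mathcal C$ admits an attractive four-fermion sector in the complete pointlike basis. It does not, for any flavor number and any regulator obeying Eq. (5). The attractor of Ref. [7] depends on the omission of the non-chiral channels. The obstruction is a conflict between the axial and tensor directions: at a fixed point, they cannot both be stable.

With the linear regulator, the minimal number of relevant four-fermion directions is exactly one for every $N_{\rm f}$. For $N_{\rm f}=1$ we have classified all real fixed points. Massless fermions remain compatible with the strong Pauli coupling, since an open set of UV-complete trajectories reaches the Gaussian fixed point. The cost is a loss of predictivity in the four-fermion sector.

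These statements concern the truncation (1) and do not establish that $\mathcal C$ exists in the full theory. Several exponents in Table II are large, which Ref. [7] treats as a sign of truncation artifacts. Discarding fixed points on these grounds cannot restore an attractor, because Result 1 covers all of them. Momentum-dependent vertices or higher fermionic operators could change the outcome. We have not treated flows at nonzero charge, where the concerns of Refs. [8,9] apply, or the massive fixed point $\mathcal B$ of Ref. [5].

## References

[1] L. D. Landau, in *Niels Bohr and the Development of Physics*, ed. W. Pauli (Pergamon, London, 1955).

[2] M. Göckeler, R. Horsley, V. Linke, P. Rakow, G. Schierholz, and H. Stüben, Phys. Rev. Lett. **80**, 4119 (1998).

[3] H. Gies and J. Jaeckel, Phys. Rev. Lett. **93**, 110405 (2004).

[4] D. Djukanovic, J. Gegelia, and U.-G. Meißner, Commun. Theor. Phys. **69**, 263 (2018).

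[5] H. Gies and J. Ziebell, Eur. Phys. J. C **80**, 607 (2020), arXiv:2005.07586.

[6] H. Gies, K. K. K. Tam, and J. Ziebell, arXiv:2210.11927.

[7] H. Gies and K. K. K. Tam, Eur. Phys. J. C **84**, 477 (2024), arXiv:2403.02980.

[8] S. Nagao and H. Suzuki, arXiv:2611.19778.

[9] S. Nagao and H. Suzuki, arXiv:2612.09887.

[10] S. Nagao and H. Suzuki, arXiv:2611.00559.

[11] M. B. Voloshin, Sov. J. Nucl. Phys. **48**, 512 (1988).

[12] C. Wetterich, Phys. Lett. B **301**, 90 (1993).

[13] D. F. Litim, Phys. Rev. D **64**, 105007 (2001).

[14] D. J. Wallace and R. K. P. Zia, Phys. Lett. A **48**, 325 (1974).

[15] L. Michel, Phys. Rev. B **29**, 2777 (1984).

[16] S. Rychkov and A. Stergiou, SciPost Phys. **6**, 008 (2019).

[17] T. Ważewski, Ann. Soc. Polon. Math. **20**, 279 (1947).
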